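\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Principal eigenvalue with large non-gradient advection]{Asymptotics of the principal eigenvalue with large non-gradient advection: strange attractors and generic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1(\alpha)$ be the principal eigenvalue of
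\[
-\Delta\varphi-\alpha v(x)\cdot\nabla\varphi+V(x)\varphi=\lambda\varphi\quad\text{in }\Omega\subset\mathbb{R}^N,
\]
with the Dirichlet condition, or with a Robin condition whose coefficient may have any sign on the inflow boundary and is positive elsewhere. We study the limit $\alpha\to\infty$ for vector fields $v$ which need not be gradient or divergence-free, and whose flow may be chaotic.

In every dimension we determine the limit when the recurrent dynamics consists of hyperbolic sets and attractors of Lorenz type. It is the least average of $V$ with respect to the physical measures of the attractors in $\Omega$. For $N=3$ we treat $C^1$-generic fields, with no hyperbolicity assumption. For these, $\lambda_1(\alpha)$ stays bounded if and only if $\Omega$ contains an attractor, and if the field is dissipative then the limit exists and is given by the same formula. Both results rest on two-sided bounds which hold for every $C^1$ vector field.
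\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Robin eigenvalue problem
\begin{equation}\label{R}
\left\{\begin{aligned}
&-\Delta\varphi-\alpha v(x)\cdot\nabla\varphi+V(x)\varphi=\lambda\varphi&&\text{in }\Omega,\\
&\frac{\partial\varphi}{\partial n}+\beta(x)\varphi=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
and with its Dirichlet counterpart
\begin{equation}\label{D}
\left\{\begin{aligned}
&-\Delta\varphi-\alpha v(x)\cdot\nabla\varphi+V(x)\varphi=\lambda\varphi&&\text{in }\Omega,\\
&\varphi=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a bounded smooth domain with outer unit normal $n$, $\alpha>0$ is the advection rate, $v\in C^1(\overline\Omega;\mathbb{R}^N)$, $V\in C(\overline\Omega)$ and $\beta\in C(\partial\Omega)$. Each problem has a unique eigenvalue with a positive eigenfunction, the \emph{principal eigenvalue} $\lambda_1(\alpha)$. It is nondecreasing in $V$ and $\beta$, and the Robin eigenvalue does not exceed the Dirichlet one. We ask when $\lambda_1(\alpha)$ stays bounded as $\alpha\to\infty$, and what its limit is.

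In arbitrary dimension, answers are known for two special classes of fields. For divergence-free fields, Berestycki, Hamel and Nadirashvili \cite{BHN} proved the following.

\begin{thm}\label{thBHN}
Let $\dv v=0$, and let $\mathcal{I}_0$ be the set of nonzero $u\in H_0^1(\Omega)$ with $v\cdot\nabla u=0$. With the convention $\inf\emptyset=\infty$, the principal eigenvalue of \eqref{D} satisfies
\[
\lim_{\alpha\to\infty}\lambda_1(\alpha)=\inf_{u\in\mathcal{I}_0}\frac{\int_\Omega(|\nabla u|^2+Vu^2)}{\int_\Omega u^2}.
\]
\end{thm}

They observed that this fails if $\dv v\neq0$. They also asked for a boundedness criterion under Robin conditions, and whether boundedness implies convergence. As in \cite{PZ}, we consider these questions without the constraint $\dv v=0$.

The second class consists of gradient fields. Chen and Lou \cite{CL} treated the Neumann problem, and Peng and Zhou \cite{PZh} treated degenerate fields on an interval. Peng and Zhang \cite{PZ} studied Dirichlet and Robin conditions, and their results include the following.

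\begin{thm}\label{thPZ}
Let $v=2\nabla m$, where all interior and boundary critical points of $m\in C^2(\overline\Omega)$ are non-degenerate. Then, for \eqref{D} and for \eqref{R} with $\beta>0$,
\[
\lim_{\alpha\to\infty}\lambda_1(\alpha)=\inf\{V(x):\ x\in\Omega\text{ is a local maximum of }m\}.
\]
\end{thm}

For general fields, the closest result is due to Liu, Lou and Zhou \cite{LLZ}. They found the limit for $N=2$, $\beta=0$ and $v\cdot n<0$, when the limit set of $\dot x=v(x)$ has finitely many components of certain types. In their formula a stable limit cycle contributes the time average of $V$. The proof builds sub- and supersolutions near each component, and so relies on the simple structure of planar flows. Some hypothesis on $v$ is needed, since Bai, Xu, Zhang and Zhou \cite{BXZZ} constructed a gradient field for which the limit does not exist.

There is also a classical theory on the scale $\lambda_1(\alpha)/\alpha$. Under hyperbolicity assumptions, Kifer \cite{K2} expressed the limit of this quotient through topological pressure. That limit does not involve $V$, and it vanishes as soon as $\Omega$ contains an attractor.

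Our aim is to find the limit of $\lambda_1(\alpha)$ itself when $N\geq3$, where the flow can have infinitely many periodic orbits and strange attractors.

\section{Statement of the main results}

We regard $\overline\Omega$ as a subset of a large flat torus $\T$ and fix an extension of $v$ to $\T$ with the same regularity. Its flow is $\phi_t$, and $\Inv(Q)=\Inv_v(Q)$ is the largest invariant subset of $Q$. All measures denoted by $\mu$ or $\nu$ are Borel probability measures, $d$ is a metric for their weak topology, and $|\cdot|$ also denotes Lebesgue measure. A \emph{critical element} $\gamma$ is an equilibrium or a periodic orbit, and $\mu_\gamma$ is its invariant measure. A \emph{sink} is a hyperbolic attracting critical element. A \emph{basic set} is a transitive, locally maximal hyperbolic set without equilibria.

\begin{definition}\label{def1}
Let $K$ be a nonempty compact invariant set.

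(i) $K$ is \textbf{chain transitive} if for all $x,y\in K$ and $\eta>0$ there are points $x=x_0,\dots,x_k=y$ in $K$, $k\geq1$, and times $t_i\geq1$ with $|\phi_{t_i}(x_i)-x_{i+1}|<\eta$. It is \textbf{nontrivial} if it is not a critical element. A \textbf{chain class} is a maximal chain transitive set.

(ii) A nonempty open set $U$ is a \textbf{trapping region} if $\phi_t(\overline U)\subset U$ for all $t>0$. If $\cA=\Inv(\overline U)$ contains a dense forward orbit, it is an \textbf{attractor}. A measure $\mu_\cA$ is \textbf{the physical measure} of $\cA$ if $\frac1T\int_0^T\delta_{\phi_t(x)}dt\to\mu_\cA$ for almost every $x\in U$.

(iii) A continuous invariant splitting $\mathbb{R}^N=E_x\oplus F_x$, $x\in K$, into nonzero subbundles is \textbf{dominated} if for some $t>0$ one has $|D\phi_t(x)e|\leq\frac12|D\phi_t(x)e'|$ for all $x\in K$ and all unit vectors $e\in E_x$, $e'\in F_x$.

(iv) $K$ is \textbf{singular hyperbolic} if its equilibria are hyperbolic and it has a dominated splitting with $\dim F\geq2$ such that $D\phi_t$ contracts $E$ and expands the area of all $2$-planes in $F$, at a uniform exponential rate.
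\end{definition}

The role of the local maxima of $m$ will be played by
\[
\Sigma=\{\cA\subset\Omega:\ \cA\text{ is a sink or a singular hyperbolic attractor}\}.
\]
This set includes all uniformly hyperbolic attractors in $\Omega$. If $v\in C^2$, every singular hyperbolic attractor has a physical measure, its Sinai--Ruelle--Bowen (SRB) measure \cite{BR,APPV,LeY}.

For problem \eqref{R} we impose the following condition. Nothing of the kind is needed for \eqref{D}.

\medskip
\noindent\textbf{(A1)}: $v\cdot n<0$ at every point of $\partial\Omega$ where $\beta\leq0$.
\medskip

\noindent It holds for every $v$ if $\beta>0$, and for every $\beta$ if $v$ points inward. \emph{In Theorems \ref{hyp}--\ref{general}, $\lambda_1(\alpha)$ is the principal eigenvalue of \eqref{D}, or of \eqref{R} under {\rm(A1)}.}

Our first result holds in any dimension, under the following non-degeneracy condition.

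\medskip
\noindent\textbf{(A2)}: $v\in C^2$, and every chain transitive subset of $\overline\Omega$ lies in one of finitely many sets $\Lambda_i\subset\Omega$, each of which is a hyperbolic critical element, a basic set or a singular hyperbolic attractor.

\begin{theorem}\label{hyp}
Assume {\rm(A2)}.

{\rm(i)} If $\Sigma\neq\emptyset$, then
\[
\lim_{\alpha\to\infty}\lambda_1(\alpha)=\min_{\cA\in\Sigma}\int V\,d\mu_\cA.
\]

{\rm(ii)} If $\Sigma=\emptyset$, then $\lambda_1(\alpha)\to\infty$. For \eqref{D}, moreover, $\liminf_{\alpha\to\infty}\lambda_1(\alpha)/\alpha>0$.
\end{theorem}

\begin{remark}
(i) Condition (A2) holds for every $C^2$ Axiom A flow without cycles whose nonwandering set avoids $\partial\Omega$. By Tucker's theorem \cite{T}, it also holds for the classical Lorenz field if $\Omega$ contains the Lorenz attractor and $\overline\Omega$ lies in its basin.

(ii) If all $\Lambda_i$ are critical elements, the proof uses only $v\in C^1$. This recovers Theorem \ref{thPZ} when $\nabla m\neq0$ on $\partial\Omega$. For uniformly hyperbolic flows, the Dirichlet case of Theorem \ref{hyp}(ii) is essentially contained in \cite{K2}. The SRB measure of a hyperbolic attractor is classically known to be the zero-noise limit of stationary measures; see \cite{K1}.

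(iii) Let $\varphi_\alpha$ and $\varphi_\alpha^*$ be the direct and adjoint principal eigenfunctions, with $\int_\Omega\varphi_\alpha\varphi^*_\alpha=1$. The eigenvalue is concave in $V$, with derivative $\varphi_\alpha\varphi_\alpha^*\,dx$. If the minimum is attained at a single $\cA$, the limit is differentiable at $V$, and hence $\varphi_\alpha\varphi_\alpha^*\,dx\to\mu_\cA$ weakly.
\end{remark}

In dimension three we can treat typical fields without any hyperbolicity assumption. Part of the result uses the following dissipativity condition.

\medskip
\noindent\textbf{(A3)}: $\int\dv v\,d\mu\leq0$ for every invariant measure $\mu$ supported in $\overline\Omega$.

\begin{theorem}\label{generic}
Let $N=3$. There is a residual set $\mathcal{R}\subset C^1(\overline\Omega;\mathbb{R}^3)$, independent of $V$ and $\beta$, such that for $v\in\mathcal{R}$ every $\cA\in\Sigma$ has a physical measure and the following assertions hold.

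{\rm(i)} $\lambda_1(\alpha)$ is bounded as $\alpha\to\infty$ if and only if $\Sigma\neq\emptyset$. If $\Sigma=\emptyset$, the conclusions of Theorem {\rm\ref{hyp}(ii)} hold.

{\rm(ii)} If $\Sigma\neq\emptyset$ and {\rm(A3)} holds, then
\begin{equation}\label{formula}
\lim_{\alpha\to\infty}\lambda_1(\alpha)=\inf_{\cA\in\Sigma}\int V\,d\mu_\cA.
\end{equation}
\end{theorem}

\begin{remark}
(i) Condition (A3) holds on the open set of fields with $\dv v<0$ on $\overline\Omega$. So the non-convergence found in \cite{BXZZ} can occur only for a meagre subset of these fields. We do not require $\Sigma$ to be finite.

(ii) Genericity cannot be dropped. By Theorem \ref{thBHN}, a rigid rotation of a ball has bounded $\lambda_1(\alpha)$, although it has no attractor. Theorem \ref{generic} makes no assertion about divergence-free fields, which form a nowhere dense set.

(iii) We have not removed (A3). Without it, we prove that the right side of \eqref{formula} bounds $\limsup\lambda_1(\alpha)$. The condition is used only on the \emph{wild} sets defined in Section 4, so \eqref{formula} also holds whenever these are absent. Crovisier and Yang \cite{CY1} proved that they are generically absent away from homoclinic tangencies, and conjectured that the latter restriction is unnecessary.
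\end{remark}

Both theorems come from bounds valid for every $C^1$ field. These involve the statistics that survive on a set of subexponentially small volume under small time-dependent perturbations of the flow.

\begin{definition}\label{def2}
(i) A \textbf{$\delta$-perturbation} of length $T\in\mathbb{N}$ is a continuous family $g=(g_t)_{0\leq t\leq T}$ of $C^1$ diffeomorphisms of $\T$, with $g_0=\mathrm{id}$, such that $g_t\circ g_s^{-1}$ is $\delta$-close to $\phi_{t-s}$ in $C^1$ whenever $0\leq t-s\leq1$. We write $x_t=g_t(x)$.

(ii) For a compact set $Q$ and a measure $\mu$, let
\[
G(g,Q,\mu,\delta)=\Big\{x:\ \max_{0\le t\le T}\dist(x_t,Q)<\delta,\ \ d\Big(\frac1T\int_0^T\delta_{x_t}dt,\mu\Big)<\delta\Big\}.
\]
We call $\mu$ \textbf{admissible} in $Q$, and write $\mu\in\cO(v,Q)$, if for every $\delta>0$ there is a $\delta$-perturbation $g$ of some length $T\geq1/\delta$ with $|G(g,Q,\mu,\delta)|\geq e^{-\delta T}$.
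\end{definition}

\begin{theorem}\label{general}
Let $N\geq1$ and $v\in C^1$. Let $\cO_*$ be the union of the sets $\cO(v,K)$ over all chain transitive $K\subset\overline\Omega$.

{\rm(i)} We have $\displaystyle\liminf_{\alpha\to\infty}\lambda_1(\alpha)\geq\inf_{\mu\in\cO_*}\int V\,d\mu$.

{\rm(ii)} If $\cO_*=\emptyset$, then $\displaystyle\liminf_{\alpha\to\infty}\lambda_1(\alpha)/\alpha>0$ for \eqref{D}.

{\rm(iii)} If $U$ is a trapping region with $\overline U\subset\Omega$, then $\displaystyle\limsup_{\alpha\to\infty}\lambda_1(\alpha)\leq\max_{\mu\in\cO(v,\overline U)}\int V\,d\mu$.
\end{theorem}

The Rayleigh quotient used in \cite{CL,PZ} is not available here, and explicit barriers near a strange attractor seem out of reach. We use instead the diffusion with generator $\ep\Delta+v\cdot\nabla$, where $\ep=1/\alpha$, and observe it for a time $T\approx\log^2\ep$. This time is long enough for an exponential volume estimate to outweigh the size $O(\ep^{-N})$ of the transition density. It is also short enough that the total effect $O(\ep T)$ of the potential is smaller than the loss caused by one visit to a Robin boundary. This gives Theorem \ref{general}.

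It remains to identify the admissible measures. Where there is a dominated splitting, we do so by an entropy inequality. Where there is none, we show that generically their dissipative ergodic components are limits of sinks, which then provide the matching upper bound.

Several ideas come from dynamical systems. Definition \ref{def2} is a perturbation-stable variant of the SRB-like measures of Catsigeras and Enrich \cite{CE}, and Lemma \ref{entropy} adapts volume estimates such as those in \cite{Y,CCE}. The alternative between sinks and domination goes back to Ma\~n\'e \cite{Ma}. It underlies Ara\'ujo's theorem and its versions for flows \cite{AMS,ARS,Mo}, which concern the existence of attractors. Formula \eqref{formula} requires in addition that the sinks have prescribed statistics. Generic uniqueness of the physical measure on $C^1$ hyperbolic attractors of diffeomorphisms is due to Qiu \cite{Q}.

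Section 3 contains the proofs of Theorems \ref{hyp} and \ref{general}. Section 4 treats the three dimensional problem.

\section{Proofs of Theorems \ref{hyp} and \ref{general}}

\subsection{Three lemmas}
We begin with the elementary properties of admissible measures.

\begin{lemma}\label{basic}
Let $Q\subset\T$ be compact.

{\rm(i)} $\cO(v,Q)=\cO(v,\Inv(Q))$, and its elements are invariant measures supported in $\Inv(Q)$.

{\rm(ii)} If $v_j\to v$ in $C^1$, $\mu_j\in\cO(v_j,Q)$ and $\mu_j\to\mu$, then $\mu\in\cO(v,Q)$.

{\rm(iii)} $\int\dv v\,d\mu\leq0$ for every $\mu\in\cO(v,Q)$.

{\rm(iv)} If $U$ is a trapping region, then for almost every $x\in U$ all limit points of $\frac1T\int_0^T\delta_{\phi_t(x)}dt$ belong to $\cO(v,\overline U)$. In particular, this set is nonempty.
\end{lemma}

\begin{proof}
(i) Limits of the empirical measures in Definition \ref{def2}, as $\delta\to0$ and $T\to\infty$, are invariant and supported in $Q$. Fix $\delta>0$. By compactness there is $k\in\mathbb{N}$ such that, for all small $\delta'$, a path of a $\delta'$-perturbation which is $\delta'$-close to $Q$ during $[t-k,t+k]$ is $\delta$-close to $\Inv(Q)$ at time $t$. Given a $\delta'$-perturbation $g$ as in the definition, replace it by $(g_{k+t}\circ g_k^{-1})_{0\leq t\leq T-2k}$ and replace $G$ by $g_k(G)$. The volume changes by a factor bounded in terms of $k$, and the empirical measures change by $O(k/T)$ in total variation. Taking $\delta'$ small gives $\cO(v,Q)\subset\cO(v,\Inv(Q))$. The other inclusion is clear.

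(ii) For large $j$, a $\delta/2$-perturbation $g$ of $v_j$ is a $\delta$-perturbation of $v$, and $G(g,Q,\mu_j,\delta/2)\subset G(g,Q,\mu,\delta)$.

(iii) By the chain rule and Liouville's formula, $\log\det Dg_T=T(\int\dv v\,d\mu+o(1))$ uniformly on $G$ as $\delta\to0$. Since $|g_T(G)|\leq|\T|$ and $|G|\geq e^{-\delta T}$, the claim follows.

(iv) Take $g_t=\phi_t$. Each $\mu\notin\cO(v,\overline U)$ is the centre of a ball, of some radius $\delta$, such that the points of $U$ whose empirical measure at time $T$ lies in this ball have volume less than $e^{-\delta T}$ for all large integers $T$. Countably many such balls cover the complement of $\cO(v,\overline U)$. Now apply the Borel--Cantelli lemma.
\end{proof}

We write $h(\mu)$ for the entropy of $\mu$ under $f=\phi_1$.

\begin{lemma}\label{entropy}
Let the compact invariant set $K$ have a dominated splitting $E\oplus F$, and put $J(y)=|\det Df(y)|_{F_y}|$. Then every $\mu\in\cO(v,K)$ satisfies
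\begin{equation}\label{ent}
h(\mu)\geq\int\log J\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. Partition $\T$ into cubes of diameter $r$ with $\mu$-null boundaries, and keep those within distance $r$ of $K$. For each such cube $P$ choose $y_P\in K$ within distance $r$ of $P$. For a word $\omega=(P_0,\dots,P_{l-1})$ put $J(\omega)=\prod_iJ(y_{P_i})$.

\textbf{Step 1.} Choose $q\in\mathbb{N}$ such that the domination inequality holds with $t=q$. Define the cones $\mathcal{C}_y=\{e+e':\ e\in E_y,\ e'\in F_y,\ |e|\leq a|e'|\}$. Let $g$ be a $\delta$-perturbation, let $\Phi=g_{t+q}\circ g_t^{-1}$, and suppose that some path satisfies $x_{t+i}\in P_i$ for $0\leq i\leq q$. If $r$ and $\delta$ are small, then $y_{P_i}$ is close to $f^i(y_{P_0})$, and every matrix $A$ in the closed convex hull of $D\Phi(P_0)$ is close to $Df^q(y_{P_0})$. Choosing first $a$ and then $r,\delta$ small, we therefore have
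\begin{equation}\label{cone}
A\,\mathcal{C}_{y_{P_0}}\subset\mathcal{C}_{y_{P_q}},\qquad |\det A|_L|\geq e^{-\eta q}J(P_0,\dots,P_{q-1})
\end{equation}
for every subspace $L\subset\mathcal{C}_{y_{P_0}}$ of dimension $\dim F$.

We claim that for every word $\omega$ whose length $l$ is a multiple of $q$,
\begin{equation}\label{cyl}
\big|\{z:\ g_{s+i}\circ g_s^{-1}(z)\in P_i\text{ for }0\leq i<l\}\big|\leq Ce^{\eta l}/J(\omega),
\end{equation}
with $C$ independent of $g$, $s$ and $\omega$. Let $S$ be the slice of this set by a plane parallel to $F_{y_{P_0}}$, and let $S'$ be its image after time $l-q$. The cubes are convex, so the mean value theorem and \eqref{cone} show that differences of points of $S'$ lie in the cone at $y_{P_{l-q}}$. Hence $S'$ is a bounded Lipschitz graph, and its $(\dim F)$-dimensional measure is at most $C$. By \eqref{cone} and the area formula, the measure of $S$ is at most $Ce^{\eta l}/J(\omega)$. Fubini's theorem gives \eqref{cyl}.

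\textbf{Step 2.} Put $[\omega]=\bigcap_if^{-i}(P_i)$. By the definition of entropy there are a multiple $k$ of $q$ and a strictly positive probability vector $p$ on the words of length $k$ such that $-\sum_\omega\mu([\omega])\log p(\omega)\leq k(h(\mu)+\eta)$. If $r$ was chosen small, then also $\sum_\omega\mu([\omega])\log J(\omega)\geq k(\int\log J\,d\mu-\eta)$.

Take $g$, $T$ and $G$ from Definition \ref{def2}, with $\delta<r$. For $x\in G$, let $\omega(x,t)$ be the word of cubes containing $x_t,\dots,x_{t+k-1}$. With $b=\lfloor T/k\rfloor-1$, set
\[
Z_s(x)=\prod_{j=0}^{b-1}(pJ)\big(\omega(x,s+jk)\big),\qquad0\leq s<k.
\]
The Jacobian of $g_s$ is bounded below in terms of $k$. Summing \eqref{cyl} over all words therefore gives $\int_GZ_s\,dx\leq C_ke^{\eta T}$.

The sets $[\omega]$ have $\mu$-null boundaries. So, as $\delta\to0$, the proportion of times $t$ with $\omega(x,t)=\omega$ tends to $\mu([\omega])$, uniformly for $x\in G$. For small $\delta$ we obtain
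\[
\frac1k\int_0^k\log Z_s(x)\,ds=\frac1k\int_0^{bk}\log(pJ)(\omega(x,t))\,dt\geq T\Big(\int\log J\,d\mu-h(\mu)-3\eta\Big).
\]
Jensen's inequality and $|G|\geq e^{-\delta T}$ now give $\int\log J\,d\mu-h(\mu)\leq4\eta+\delta+T^{-1}\log C_k$. Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

We next pass from volumes to probabilities. In the rest of this section
\[
\ep=1/\alpha,\qquad T=\lceil\log^2\ep\rceil .
\]
Let $v_\ep\to v$ in $C^1(\T)$, let $B$ be a Brownian motion, and let $X$ solve
\begin{equation}\label{sde}
dX_t=v_\ep(X_t)\,dt+\sqrt{2\ep}\,dB_t.
\end{equation}
We call a process \emph{quiet} on an interval if its increments over subintervals of length at most $1$ do not exceed $\ep^{0.45}$. By the exponential martingale inequality, a continuous martingale whose quadratic variation grows at rate $O(\ep)$ is quiet on $[0,T+1]$ outside an event of probability $CT\exp(-\ep^{-0.1}/C)\leq e^{-T}$.

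\begin{lemma}\label{key}
Let $Q\subset\T$ be compact, $W\in C(\T)$ and $c\in\mathbb{R}$. Suppose that $\int W\,d\mu>c$ whenever $K\subset Q$ is chain transitive and $\mu\in\cO(v,K)$. Then there is $\kappa\in(0,1)$ such that, for all small $\ep$ and all $x$,
\begin{equation}\label{ld}
\mathbb{P}_x\Big(X_t\in Q\text{ for all }t\leq T,\ \ \int_0^TW(X_t)\,dt\leq cT\Big)\leq e^{-\kappa T}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the set of pairs $(K,\mu)$, where $K\subset Q$ is chain transitive and $\mu$ is any measure with $\int W\,d\mu\leq c$. It is compact for the Hausdorff and weak topologies, and $\mu\notin\cO(v,K)$ for each such pair. We can therefore cover $\mathcal{B}$ by finitely many open sets
\[
\mathcal{N}_i=\{(K,\mu):\ \max_K\dist(\cdot,K_i)<\delta_i,\ d(\mu,\mu_i)<\delta_i\}
\]
such that $|G(g,K_i,\mu_i,\delta_i)|<e^{-\delta_il}$ for every $\delta_i$-perturbation $g$ of length $l\geq1/\delta_i$.

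There is $\eta>0$ with the following property. Suppose that a path of an $\eta$-perturbation has length at least $1/\eta$, lies in $Q$, ends within $\eta$ of its starting point, and has $W$-average at most $c+\eta$. Then its range and its empirical measure form a pair in some $\mathcal{N}_i$. Indeed, Hausdorff limits of closed pseudo-orbits with vanishing errors are chain transitive, so a sequence of counterexamples would accumulate on $\mathcal{B}$.

Partition $\T$ into $k$ cells of diameter at most $\eta$, and consider a path in the event \eqref{ld}. Put $s_1=1$. Let $t_j$ be the last integer in $[s_j,T]$ at which $X$ lies in the cell of $X_{s_j}$, and put $s_{j+1}=t_j+1$ unless $t_j=T$. This produces at most $k$ intervals $[s_j,t_j]$. Those of length at least $\theta T$ cover $[0,T]$ except for a set of length at most $k(\theta T+1)$. If $\theta>0$ is small, independently of $\ep$, then for large $T$ one of these long intervals has $W$-average at most $c+\eta$.

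Equation \eqref{sde} can be solved pathwise. If $\sqrt{2\ep}B$ is quiet on $[s,t]$, Gronwall's inequality and the uniform continuity of $Dv$ show that the solution maps starting at time $s$ form an $o(1)$-perturbation $g$ of length $t-s$. Hence, outside an event of probability $e^{-T}$, the event \eqref{ld} implies the following. For some $i$ and some integers $1\leq s<t\leq T$ with $t-s\geq\theta T$, the family $g$ is a $\delta_i$-perturbation and $X_s\in G(g,K_i,\mu_i,\delta_i)$.

The maps $g$ are independent of $X_s$. Moreover, $X_s$ has density at most $C\ep^{-N}$. To see this, lift $X$ to $\mathbb{R}^N$. The process $\ep^{-1}X_{\ep t}$ has diffusion operator $\Delta$ and uniformly bounded drift, so its density at $t=1$ has a uniform Gaussian upper bound \cite{Ar}. This gives the bound for $X_\ep$, and the Markov property extends it to all later times. The probability in \eqref{ld} is thus at most
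\[
e^{-T}+CT^2\ep^{-N}\sum_ie^{-\delta_i\theta T}.
\]
Since $|\log\ep|=o(T)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
By monotonicity we may assume that $V$ is smooth. It suffices to prove (iii) for \eqref{D}, and (i) for \eqref{R}. In (i) we may also assume that $\beta$ is smooth, because (A1) survives a small decrease of $\beta$. The eigenfunctions then belong to $C^2(\overline\Omega)$.

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
Take $v_\ep=v$. By It\^o's formula, the Dirichlet eigenfunction satisfies
\begin{equation}\label{fk}
\varphi(x)=\mathbb{E}_x\Big[\varphi(X_t)\,e^{\ep\int_0^t(\lambda_1-V(X_s))ds};\ X_s\in\Omega\text{ for all }s\leq t\Big].
\end{equation}
If $\cO_*=\emptyset$, Lemma \ref{key} applies with $Q=\overline\Omega$, $W=0$ and $c=1$. At a maximum point of $\varphi$, \eqref{fk} gives $1\leq e^{\ep(\lambda_1-\min V)T}e^{-\kappa T}$. Thus $\lambda_1(\alpha)\geq\kappa\alpha+\min V$, which proves (ii).

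For (iii), let $c'>c>\max_{\mu\in\cO(v,\overline U)}\int V\,d\mu$, and suppose that $\lambda_1\geq c'$ along a sequence $\ep\to0$. Start $X$ at a minimum point of $\varphi$ on $\overline U$. If $\sqrt{2\ep}B$ is quiet on $[0,T+1]$, then $X_t\in\Omega$ for $t\leq1$ and $X_t\in U$ for $1\leq t\leq T+1$, because $\bigcup_{1\leq t\leq2}\phi_t(\overline U)$ is a compact subset of $U$. Apply Lemma \ref{key} from time $1$, with $Q=\overline U$, $W=-V$ and $-c$ in place of $c$. With probability at least $1-2e^{-\kappa T}$, the path behaves as just described and $\int_1^{T+1}V(X_t)\,dt<cT$. Now \eqref{fk} with $t=T+1$ yields
\[
1\geq(1-2e^{-\kappa T})\,e^{\ep((c'-c)T-C)}.
\]
This is impossible for small $\ep$, since $e^{-\kappa T}=o(\ep)$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Fix $\rho\in C^\infty(\overline\Omega)$ with $\rho>0$ in $\Omega$, and with $\rho=0$ and $\nabla\rho=-n$ on $\partial\Omega$.

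\textbf{Step 1.} We reduce the problem to a positive Robin coefficient. By (A1) there is a smooth function $\chi$ which equals $1$ on $\{\beta\leq0\}$ and is negative on $\{x\in\partial\Omega:v\cdot n\geq0\}$. Put $\ell=a\chi-\rho$. For small $a>0$, we have $v\cdot\nabla\ell<0$ on the compact set $\{\ell\geq0\}$, and $\partial_n\ell\geq1/2$ on $\partial\Omega$. Backward orbits starting in $\{\ell\geq0\}$ leave $\overline\Omega$, so $\ell<0$ on $\Inv(\overline\Omega)$.

Let $\zeta=H(\ell)$, where $H$ is smooth and nondecreasing, $H=0$ on $(-\infty,0]$, and $H'(a)$ is large. Then $v\cdot\nabla\zeta\leq0$ and $\tilde\beta:=\beta+\partial_n\zeta>0$. Put
\[
v_\ep=v+2\ep\nabla\zeta,\qquad W=V-\Delta\zeta-|\nabla\zeta|^2,
\]
after extending $V$ and $\zeta$ smoothly to $\T$. The function $e^{-\zeta}\varphi$ solves \eqref{R} with $(v,V,\beta)$ replaced by $(v_\ep,W-\alpha v\cdot\nabla\zeta,\tilde\beta)$. Hence $\lambda_1\geq\tilde\lambda$, where $\tilde\lambda$ is the principal eigenvalue for $(v_\ep,W,\tilde\beta)$. Note that $W=V$ on $\Inv(\overline\Omega)$.

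Suppose that $\tilde\lambda\leq c'<c<\inf_{\cO_*}\int W\,d\mu$ along a sequence $\ep\to0$. Let $\psi>0$ be the eigenfunction for $\tilde\lambda$, with $\max\psi=1$. Let $Y$ be the reflected diffusion \cite{LS} in $\overline\Omega$,
\[
dY_t=v_\ep(Y_t)\,dt+\sqrt{2\ep}\,dB_t-n(Y_t)\,dL_t,
\]
where $L$ is nondecreasing and grows only when $Y\in\partial\Omega$. For a bounded stopping time $\tau$, It\^o's formula gives
\begin{equation}\label{fkr}
\psi(x)\leq\mathbb{E}_x\Big[\psi(Y_\tau)\exp\Big(\ep\int_0^\tau(c'-W(Y_t))\,dt-L_\tau\min\tilde\beta\Big)\Big].
\end{equation}

\textbf{Step 2.} We locate the visits to the boundary. We have
\begin{equation}\label{rho}
\rho(Y_t)-\rho(Y_s)=\int_s^t\sigma(Y_r)\,dr+(M_t-M_s)+(L_t-L_s),
\end{equation}
where $\sigma=v_\ep\cdot\nabla\rho+\ep\Delta\rho$ and $dM=\sqrt{2\ep}\,\nabla\rho(Y)\cdot dB$. The function $\sigma$ is uniformly Lipschitz and equals $-v\cdot n+O(\ep)$ on $\partial\Omega$. Let $\mathcal{E}$ be the event, of probability $1-o(1)$, that $\sqrt{2\ep}B$ and $M$ are quiet on $[0,T+1]$. Using \eqref{rho} up to the last boundary time in $[s,t]$, we find on $\mathcal{E}$ that
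\begin{equation}\label{disp}
L_t-L_s\leq C(t-s)+\ep^{0.45},\qquad|Y_t-Y_s|\leq C(t-s+\ep^{0.45})\qquad(0\leq t-s\leq1).
\end{equation}

Put $\Gamma=\{y\in\partial\Omega:\ v\cdot n(y)\geq-\ep^{0.2}\}$. On $\mathcal{E}$, the process does not visit $\partial\Omega\setminus\Gamma$ during $[1,T+1]$. Indeed, if it did so at time $t$, then \eqref{disp} would give $\sigma(Y_r)\geq\frac12\ep^{0.2}$ for $t-\ep^{0.22}\leq r\leq t$. By \eqref{rho} we would get $0=\rho(Y_t)\geq\frac12\ep^{0.42}-\ep^{0.45}>0$.

\textbf{Step 3.} We claim that, for some $c_0>0$,
\begin{equation}\label{loss}
\psi\leq1-c_0\ep^{0.85}\quad\text{on }\Gamma.
\end{equation}
Start $Y$ at $y\in\Gamma$ and take $\tau=\ep^{0.7}$. On $\mathcal{E}$, \eqref{disp} gives $\sigma(Y_t)\leq2\ep^{0.2}$ and $|\nabla\rho(Y_t)|^2\geq1/2$ for $t\leq\tau$. Since $\rho(y)=0$ and $\rho\geq0$, it follows that
\[
\langle M\rangle_\tau\geq\ep^{1.7},\qquad L_\tau\geq\max_{t\leq\tau}(-M_t)-2\ep^{0.9}.
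\]
Write $M$ as a time-changed Brownian motion. This Brownian motion reaches $-2\ep^{0.85}$ before time $\ep^{1.7}$ with a positive probability independent of $\ep$. So $\mathbb{P}_y(L_\tau\geq\ep^{0.85})$ is bounded below. As $\ep\tau=\ep^{1.7}$, \eqref{fkr} gives \eqref{loss}.

\textbf{Step 4.} Start $Y$ at a maximum point of $\psi$. Let $\tau$ be the minimum of $T+1$ and the first time $t\geq1$ with $Y_t\in\partial\Omega$. The random variable $Z$ in \eqref{fkr} satisfies $\mathbb{E}Z\geq1$ and $Z\leq1+C\ep T$.

On $\mathcal{E}\cap\{\tau<T+1\}$, Steps 2 and 3 give $Z\leq(1-c_0\ep^{0.85})(1+C\ep T)$. On $\{\tau=T+1\}$, the process $Y$ solves \eqref{sde} during $[1,T+1]$. By Lemma \ref{key} with $Q=\overline\Omega$, we then have $\int_1^{T+1}W(Y_t)\,dt>cT$ outside an event of probability $e^{-\kappa T}$. Since $\ep T=o(\ep^{0.85})$, in both cases $Z\leq1-\frac12(c-c')\ep T$. Consequently
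\[
1\leq\mathbb{E}Z\leq1-\tfrac12(c-c')\ep T+o(\ep T),
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{hyp}}
We use the following results on $C^2$ flows.

\smallskip
\noindent(E1) For ergodic $\nu$, $h(\nu)$ is at most the sum of the positive Lyapunov exponents (Ruelle's inequality). If this sum is positive and equals $h(\nu)$, then $\nu$ is an SRB measure: its conditional measures on unstable manifolds have densities. These densities are positive, so $\supp\nu$ contains the unstable manifold of $\nu$-almost every point \cite[Theorem A and Corollary 6.1.4]{LY}.

\noindent(E2) A singular hyperbolic attractor carries exactly one SRB measure \cite[Theorem 1]{LeY}.

\noindent(E3) On a basic set which is not an attractor, every invariant measure satisfies $h(\mu)<\int\log|\det Df|_{E^u}|\,d\mu$ \cite[Proposition 4.4 and Theorem 5.6]{BR}.

\begin{lemma}\label{srb}
If $v\in C^2$ and $\cA$ is a singular hyperbolic attractor, then $\cO(v,\cA)=\{\mu_\cA\}$. The same holds if $v\in C^1$ and $\cA$ is a sink.
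\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i) and (iv), it suffices to show that $\cO(v,\cA)$ has at most one element. This is clear for a sink. On a singular hyperbolic attractor, $v(x)\in F_x$, because $D\phi_t(x)v(x)$ stays bounded as $t\to-\infty$.

Let $\nu$ be an ergodic measure on $\cA$. If $\nu$ is carried by an equilibrium, then $h(\nu)=0<\int\log J\,d\nu$. Otherwise $v$ gives a zero exponent, and area expansion makes all other exponents in $F$ positive. The sum of the positive exponents is then $\int\log J\,d\nu>0$. So $h(\nu)\leq\int\log J\,d\nu$ in all cases, and by (E1) and (E2) equality holds only for the SRB measure. The conclusion follows from \eqref{ent} and the ergodic decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
If $\Lambda_i\notin\Sigma$, then $\cO(v,\Lambda_i)=\emptyset$. For a repelling equilibrium this follows from Lemma \ref{basic}(iii). For any other critical element it follows from \eqref{ent} with $F=E^u$, since the entropy vanishes. For a basic set it follows from \eqref{ent} and (E3).

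Each $\cA\in\Sigma$ is a chain class, and so is one of the $\Lambda_i$. By Lemma \ref{srb}, $\cO_*=\{\mu_\cA:\cA\in\Sigma\}$. Moreover, each $\cA\in\Sigma$ has a trapping region $U$ with $\overline U\subset\Omega$ and $\cO(v,\overline U)=\{\mu_\cA\}$. Theorem \ref{general} now gives both assertions.
\end{proof}

\section{Three dimensional problem}

In this section $N=3$, and we work with $C^1$ vector fields on $\T$.

\subsection{Generic fields}
If $v(x)\neq0$, the \emph{linear Poincar\'e flow} $\Psi_t(x):v(x)^\perp\to v(\phi_t(x))^\perp$ is $D\phi_t(x)$ followed by orthogonal projection. For $j\in\mathbb{N}$, call $x$ a \emph{$j$-witness} if
\begin{equation}\label{witness}
\|\Psi_t(x)\|^2<j^{-1}e^{t/j}\,|\det\Psi_t(x)|\quad\text{for some }t>0.
\end{equation}
This is an open condition on the pair $(v,x)$. A nontrivial chain transitive set is \emph{wild} if it contains a $j$-witness for every $j$, and \emph{tame} otherwise.

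On a tame set the two singular values of $\Psi_t$ separate at a uniform exponential rate, so $\Psi_t$ has a dominated splitting. This follows from \cite[Theorem A]{BG}, applied to the continuous extension of $\Psi_t$ over the closure of $\{(x,v(x)/|v(x)|)\}$.

We need two perturbation lemmas, valid for every $C^1$ field $v$ and every $C^1$ neighbourhood $\mathcal{V}$ of $v$.

\smallskip
\noindent\emph{Ergodic closing lemma} \cite{Ma,W}. If $\nu$ is ergodic and is not carried by an equilibrium, then fields in $\mathcal{V}$ have periodic orbits $\gamma$ lying arbitrarily close to $\supp\nu$, with $\mu_\gamma$ arbitrarily close to $\nu$.

\smallskip
\noindent\emph{Connecting lemma} \cite{H,WX}. If $z$ lies on no critical element, there are $\varrho,\tau>1$ with the following property for all small $r>0$. Let $\mathcal{T}=\bigcup_{0\leq t\leq\tau}\overline{B(\phi_t(z),r)}$. If $p,q\notin\mathcal{T}$, and the forward orbit of $p$ and the backward orbit of $q$ reach $B(z,r/\varrho)$, then some $w\in\mathcal{V}$, equal to $v$ outside $\mathcal{T}$, has an orbit segment from $p$ to $q$.

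\smallskip
If the orbit of $z$ and the two given segments lie in a prescribed open set $U$, the new segment can be taken in $U$. To see this, apply the lemma to $\chi v$, where $\chi\geq0$ is smooth, $\{\chi>0\}=U$, and $\chi=1$ near the closure of the orbit of $z$. (In our applications this closure lies in $U$.)

The following properties are known to hold on a residual set of fields.

\smallskip
\noindent(G1) All critical elements are hyperbolic (Kupka--Smale).

\noindent(G2) Every nontrivial chain transitive set is a Hausdorff limit of periodic orbits (\cite{Cr}; for flows see \cite[Section 3]{GY}).

\noindent(G3) A tame set without equilibria is hyperbolic (the generic form of \cite[Theorem B]{ARH}; see \cite{BGY}).

\noindent(G4) A tame chain class containing an equilibrium is a singular hyperbolic attractor of $v$ or of $-v$ (\cite[Theorem A]{CY1} together with \cite[Theorem C]{GY}).

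\noindent(G5) Every singular hyperbolic attractor has a trapping region $U$ such that $\Inv_w(\overline U)$ is a singular hyperbolic attractor for all $w$ near $v$ \cite[Theorem A]{CY2}.

\smallskip
We add two properties by the usual Baire argument. Let $\mathcal{U}$ be the countable family of finite unions of rational open balls. For a hyperbolic critical element $\gamma\subset U$, let $W^u_U(\gamma)$ be the set of points of $W^u(\gamma)$ whose backward orbit lies in $U$, and define $W^s_U(\gamma)$ similarly. A \emph{separatrix} is one of the two branches of a one dimensional stable or unstable manifold of an equilibrium. Let $\mathcal{S}(w)$ be the closure of the set of measures of the sinks of $w$ in $\Omega$.

The compact set $\cO(w,\overline U)$ is upper semicontinuous in $w$, by Lemma \ref{basic}(ii). The set $\mathcal{S}(w)$ is lower semicontinuous. So are the closures of $W^u_U(\gamma)$, of $W^s_U(\gamma)$ and of separatrices, along the continuation of $\gamma$. Countably many local continuations account for all hyperbolic critical elements. Semicontinuous maps with compact values are continuous on a residual set, the empty set being regarded as isolated. Hence the following properties are also generic.

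\smallskip
\noindent(G6) All these set-valued maps, for $U\in\mathcal{U}$, are continuous at $v$.

\noindent(G7) For every $U\in\mathcal{U}$, $v$ is not on the boundary of the open set $\{w:\Inv_w(\overline U)\subset U\cap\Omega\}$.

\smallskip
Let $\mathcal{G}$ be the residual set defined by (G1)--(G7). We will repeatedly use that a nontrivial chain transitive set containing a hyperbolic critical element $\gamma$ meets both $W^u(\gamma)\setminus\gamma$ and $W^s(\gamma)\setminus\gamma$.

The next lemma is a local form of a standard argument; compare \cite{MP}.

\begin{lemma}\label{closure}
Let $v\in\mathcal{G}$ and let $K$ be a nontrivial chain transitive set containing a critical element $\gamma$.

{\rm(i)} If $K\subset U\in\mathcal{U}$, then $K\subset\overline{W^u_U(\gamma)}\cap\overline{W^s_U(\gamma)}$.

{\rm(ii)} If $\gamma$ is an equilibrium, then $K$ is a chain class.
\end{lemma}

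\begin{proof}
(i) Put $\mathcal{W}=W^u_U(\gamma)$ and take $z\in K\cap W^u(\gamma)\setminus\gamma$. The orbit of $z$ lies in $\mathcal{W}$. Suppose that $x\in K\setminus\overline{\mathcal{W}}$, and apply the connecting lemma at $z$ with $p=\phi_{-1}(z)$. For small $r$, the tube $\mathcal{T}$ misses $x$, $\gamma$ and the backward orbit of $p$. By (G2), some periodic orbit in $U$ meets $B(z,r/\varrho)$ and contains a point $q$ as close to $x$ as we wish. We obtain fields arbitrarily close to $v$ for which $q\in W^u_U(\gamma)$. This contradicts (G6). Reversing time gives the other inclusion.

(ii) The equilibrium is a saddle. Since $N=3$, we may reverse time if necessary and assume that $\dim W^u(\gamma)=1$. Then $K$ contains an unstable separatrix $\mathcal{W}$. Repeat the argument of (i) with $z\in\mathcal{W}$, $U=\T$, and the chain class $K^*\supset K$ in place of $K$. It gives $K^*\subset\overline{\mathcal{W}}\subset K$.
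\end{proof}

\subsection{Tame sets}
The results (E1)--(E3) are not available for $C^1$ fields. Property (G6) lets us apply them to smooth approximations.

\begin{lemma}\label{unique}
Let $v\in\mathcal{G}$ and let $\cA$ be a sink or a singular hyperbolic attractor. Then $\cA$ has a physical measure and $\cO(v,\cA)=\{\mu_\cA\}$. If $\cA\subset\overline\Omega$, then $\cA\subset\Omega$.
\end{lemma}

\begin{proof}
Let $U\in\mathcal{U}$ be a small neighbourhood of $\cA$. By (G5), or the persistence of sinks, and Lemma \ref{srb}, the set $\cO(w,\overline U)$ has one element for every smooth $w$ near $v$. By (G6) the same is true for $v$. Lemma \ref{basic}(i) and (iv) give the first assertion.

There are diffeomorphisms $\Theta$ of $\T$, arbitrarily $C^\infty$-close to the identity, with $\Theta(\overline\Omega)\subset\Omega$. For $w=\Theta_*v$ we have $\Inv_w(\overline U)=\Theta(\cA)$. If $\cA\subset\overline\Omega$, this set lies in $U\cap\Omega$. So $v$ is in the closure of the open set in (G7), and hence in the set itself.
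\end{proof}

\begin{lemma}\label{tame}
Let $v\in\mathcal{G}$ and let $K$ be tame. If $\cO(v,K)\neq\emptyset$, then $K$ is a singular hyperbolic attractor.
\end{lemma}

\begin{proof}
By (G3), (G4) and Lemma \ref{closure}(ii), we only need to consider a hyperbolic set of saddle type, or a singular hyperbolic attractor of $-v$. In both cases $K$ has a dominated splitting $E\oplus F$ in which $F$ is a uniformly expanded line, and $E$ is an area-contracted plane containing $v$.

Choose neighbourhoods $U_j\in\mathcal{U}$ shrinking to $K$. By (G6), there are smooth fields $w_j\to v$ and measures $\mu_j\in\cO(w_j,\overline{U_j})$. For large $j$, the set $\Inv_{w_j}(\overline{U_j})$ has a splitting with the same properties, so $\mu_j$ satisfies \eqref{ent}. Some ergodic component $\nu_j$ then satisfies $h(\nu_j)\geq\int\log J\,d\nu_j>0$. It is not carried by an equilibrium, so its exponents along $E$ are zero and negative. By (E1), $\supp\nu_j$ contains the strong unstable curves of a dense set of its points. Local strong unstable curves have uniform size and depend continuously on the point and on the field. Hence a Hausdorff limit $K'\subset K$ of these supports is a compact invariant set of $v$ which contains the strong unstable curve of each of its points.

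The set $K'$ has no equilibrium. Otherwise $v$ would be tangent to $F$ along the strong unstable curve of that equilibrium, whereas $v\in E$. So $K'$ is hyperbolic. Take a recurrent point $x\in K'$. The Anosov closing lemma gives a periodic orbit $\gamma$ of $v$ whose local stable manifold crosses the strong unstable curve of $x$ transversally. By the inclination lemma, $\overline{W^u(\gamma)}\subset K'$.

By Lemma \ref{closure}(i), the chain class containing $K$ lies in $\overline{W^u(\gamma)}$. Thus $K=K'$ is a hyperbolic chain class, hence a basic set. It contains the unstable manifolds of its points, so it is an attractor.
\end{proof}

\subsection{Wild sets}
We first turn periodic orbits into sinks. The rotation argument is classical \cite{Ma,BDP}. We give it in a form which is uniform for orbits passing close to equilibria.

\begin{lemma}\label{sink}
For all $R,\eta>0$ there is $j$ with the following property. Let $\|Dw\|_\infty\leq R$, and let $\gamma$ be a periodic orbit of $w$ which contains a $j$-witness and satisfies $\int\dv w\,d\mu_\gamma<2\eta$. Then $\gamma$ is a sink of a field $w'$ with $w'=w$ on $\gamma$ and $\|w'-w\|_{C^1}\leq C\eta$, where $C$ is an absolute constant.
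\end{lemma}

\begin{proof}
Put $e=w/|w|$ on $\gamma$. The curve $\gamma$ is $C^2$, so the tubular coordinates $x=\gamma(t)+y$, $y\perp e(t)$, are $C^1$. For $|\theta|\leq\eta$ and a fixed cutoff function $\chi$ equal to $1$ near $0$, let
\[
w_\theta=w+\chi(|y|/r)\,\big(\theta\,e(t)\times y-\eta y\big).
\]
If $r$ is small, depending on $\gamma$, then $\|w_\theta-w\|_{C^1}\leq C\eta$. The two multipliers of $\gamma$ for $w_\theta$ have product $\exp\oint_\gamma(\dv w-2\eta)\,dt<1$. If their moduli agree for some $\theta$, then $\gamma$ is a sink of $w_\theta$. Suppose that this never happens.

In a parallel frame of the normal bundle, the angle $\omega$ of a line moved by the linear Poincar\'e flow of $w_\theta$ satisfies
\[
\dot\omega=a(t,\omega)+\theta,\qquad|\partial_\omega a|\leq2R.
\]
The two eigendirections give an attracting solution $\omega^+_\theta$ and a repelling solution $\omega^-_\theta$. They are smooth in $\theta$, and we may assume $\omega^-_\theta-\pi<\omega^+_\theta<\omega^-_\theta$. Their $\theta$-derivatives are the periodic solutions of the variational equation. Hence
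\[
\partial_\theta\omega^+_\theta(t)=\int_{-\infty}^t\exp\Big(\int_s^t\partial_\omega a\Big)ds\geq\frac1{2R},\qquad\text{and similarly}\quad\partial_\theta\omega^-_\theta(t)\leq-\frac1{2R}.
\]
The interval $I_t=[\omega^+_{-\eta}(t),\omega^+_\eta(t)]$ therefore has length between $\eta/R$ and $\pi-\eta/R$.

By comparison, the flow with $\theta=0$ maps $I_t$ into $I_{t+1}$, at distance at least $\eta e^{-2R}$ from the endpoints. This map is projective, so it contracts the Hilbert metrics of these intervals by a factor less than $1$ which depends only on $R$ and $\eta$. Thus the image of $I_s$ after time $t$ has length at most $C_1e^{-t/C_1}$, where $C_1=C_1(R,\eta)$. The derivative of this map at a unit vector $u$ is $|\det\Psi_t|/|\Psi_tu|^2$, where $\Psi$ is the linear Poincar\'e flow of $w$. By the mean value theorem,
\[
|\det\Psi_t|\leq(RC_1/\eta)\,e^{-t/C_1}\|\Psi_t\|^2\quad\text{on }\gamma,\text{ for all }t>0.
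\]
This contradicts \eqref{witness} if $j$ is large.
\end{proof}

The next lemma matches the lower bound in Theorem \ref{general} with the upper bound.

\begin{lemma}\label{wild}
Let $v\in\mathcal{G}$ and let $K\subset\overline\Omega$ be wild. Every ergodic measure $\nu$ on $K$ with $\int\dv v\,d\nu\leq0$ belongs to $\mathcal{S}(v)$.
\end{lemma}

\begin{proof}
It suffices to prove the following.

\smallskip
\noindent\emph{Claim.} Let $K\subset U\in\mathcal{U}$ and $j\in\mathbb{N}$. There are fields $w$ arbitrarily close to $v$ with a periodic orbit $\gamma\subset U$ such that $\gamma$ contains a $j$-witness and $\mu_\gamma$ is arbitrarily close to $\nu$.
\smallskip

Indeed, take $\Theta$ as in the proof of Lemma \ref{unique} and $U\subset\Theta^{-1}(\Omega)$. Given a small $\eta$, take $j$ from Lemma \ref{sink}. We obtain a field $w'$ near $v$ with the sink $\gamma$, and then $\Theta_*w'$ has the sink $\Theta(\gamma)\subset\Omega$. Thus $\nu$ is a limit of elements of $\mathcal{S}(w_k)$ with $w_k\to v$, and (G6) gives $\nu\in\mathcal{S}(v)$.

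We prove the Claim for every wild set $K\subset\T$ and every ergodic measure $\nu$ on it. The support of $\nu$ is chain transitive, so there are three cases.

\textbf{Case 1.} $\supp\nu$ is wild. The periodic orbits given by the ergodic closing lemma come arbitrarily close to every point of $\supp\nu$, in particular to a $j$-witness. Since \eqref{witness} is an open condition, the Claim follows.

\textbf{Case 2.} $\supp\nu$ is a critical element $\gamma_0$. Choose a $j$-witness $y\in K$, with time $t$ in \eqref{witness}. We may assume that $y$ is not periodic, since each periodic orbit in $K$ is accumulated by an orbit of $K$ in its unstable manifold. Apply the connecting lemma at $z=\phi_{t+1}(y)$, with $r$ so small that $\mathcal{T}\cap\gamma_0=\emptyset$.

By Lemma \ref{closure}(i), the ball $B(z,r/\varrho)$ meets both $W^u_U(\gamma_0)$ and $W^s_U(\gamma_0)$. Take $p$ so far back on an orbit of the first kind that its backward orbit avoids $\mathcal{T}$. Similarly, take $q$ on an orbit of the second kind so that its forward orbit avoids $\mathcal{T}$. We obtain a field $w_0$ near $v$ with an orbit $\Gamma\subset U$ homoclinic to $\gamma_0$.

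Until it first meets $\mathcal{T}$, the orbit $\Gamma$ is the $v$-orbit of $p$. It meets $\mathcal{T}$ within distance $r$ of $\phi_s(z)$ for some $s\in[0,\tau]$. If $r$ is small, then $\Gamma$ was close to $y$ a time $s+t+1$ earlier. The segment of length $t$ starting there lies outside $\mathcal{T}$, so $\Gamma$ contains a $j$-witness for $w_0$.

By the Hartman--Grobman theorem, $w_0$ has orbit segments which start near $q$, follow $\Gamma$ to $\gamma_0$, stay near $\gamma_0$ for an arbitrarily long time, and follow $\Gamma$ back towards $q$. Both endpoints tend to $q$ as this time grows. The segments meet a fixed small flow box around $q$ only at their two ends. Perturbations in this box, tending to zero in $C^1$, close them up. The resulting periodic orbits lie in $U$ and contain $j$-witnesses, and their measures tend to $\mu_{\gamma_0}=\nu$.

\textbf{Case 3.} $\supp\nu$ is tame. If it contained an equilibrium, it would equal $K$ by Lemma \ref{closure}(ii), and $K$ would be tame. So $\supp\nu$ is hyperbolic, by (G3). Apply the Anosov closing lemma to a $\nu$-typical orbit. It gives a periodic orbit $\gamma_0$ of $v$, arbitrarily close to $\supp\nu$, with $\mu_{\gamma_0}$ arbitrarily close to $\nu$. Intersecting local stable and unstable manifolds, we find an orbit in $U$ from $\gamma_0$ to $\supp\nu$ and one from $\supp\nu$ to $\gamma_0$. The union of $K$, $\gamma_0$ and these two orbits is a wild chain transitive subset of $U$. Case 2 applies to this set and $\mu_{\gamma_0}$.
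\end{proof}

\subsection{Proof of Theorem \ref{generic}}

\begin{proof}[Proof of Theorem \ref{generic}]
The restriction map $C^1(\T;\mathbb{R}^3)\to C^1(\overline\Omega;\mathbb{R}^3)$ has a bounded linear right inverse. By the Kuratowski--Ulam theorem, the set $\mathcal{R}$ of fields which have an extension in $\mathcal{G}$ is residual. Let $v\in\mathcal{R}$ and use such an extension.

By Lemma \ref{unique}, every $\cA\in\Sigma$ has a physical measure, and Theorem \ref{general}(iii) gives
\begin{equation}\label{upper}
\limsup_{\alpha\to\infty}\lambda_1(\alpha)\leq\Lambda:=\inf_{\cA\in\Sigma}\int V\,d\mu_\cA.
\end{equation}
Theorem \ref{general}(i) gives $\liminf\lambda_1(\alpha)\geq\min V$. So $\lambda_1(\alpha)$ is bounded if $\Sigma\neq\emptyset$.

Now let $K\subset\overline\Omega$ be chain transitive and $\mu\in\cO(v,K)$. If $K$ is a critical element, it is a sink, by (G1) and the argument in the proof of Theorem \ref{hyp}. If $K$ is tame, it is a singular hyperbolic attractor, by Lemma \ref{tame}. In both cases Lemma \ref{unique} gives $K\in\Sigma$ and $\mu=\mu_K$. If $K$ is wild, Lemma \ref{basic}(iii) shows that some ergodic component $\nu$ of $\mu$ satisfies $\int\dv v\,d\nu\leq0$. Then $\mathcal{S}(v)\neq\emptyset$ by Lemma \ref{wild}, so $\Omega$ contains a sink.

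Consequently $\Sigma=\emptyset$ implies $\cO_*=\emptyset$, and Theorem \ref{general}(i) and (ii) complete the proof of assertion (i).

Finally, assume (A3). If $K$ is wild, Lemma \ref{wild} applies to every ergodic component $\nu$ of $\mu$, and $\nu\in\mathcal{S}(v)$ implies $\int V\,d\nu\geq\Lambda$. Thus $\int V\,d\mu\geq\Lambda$ for every $\mu\in\cO_*$. Theorem \ref{general}(i) and \eqref{upper} give \eqref{formula}.
\end{proof}

\end{document}
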